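\documentclass[aps,pra,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\xc}{{\rm xc}}
\newcommand{\lda}{{\rm LDA}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Inhomogeneous Bose--Fermi mixtures:\\
exchange--correlation beyond the local density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the nonlocal exchange--correlation functional of an inhomogeneous Bose--Fermi mixture at second order in the boson--fermion scattering length. To leading order in the boson--boson interaction, we obtain all three square--gradient corrections to the local density approximation in closed form, for any mass ratio. We show that the next term of the static kernels is of order $Q^4\ln Q$, so that the gradient expansion cannot be continued. The term that couples the boson and fermion gradients is negative, and it survives for infinitely heavy bosons, where the local term vanishes. We give the corrected Kohn--Sham equations and find that, in attractive mixtures, the new terms oppose the stabilization against collapse predicted by the local functional.
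\end{abstract}

\maketitle

\section{Introduction}

Degenerate mixtures of bosonic and fermionic atoms~\cite{Schreck,Roati} often vary over lengths much shorter than the trap size. A condensate can bind a small Fermi cloud inside itself~\cite{DeSalvo}, or be separated from the fermions by a thin interface~\cite{Lous}. Attractive mixtures may also form self--bound droplets~\cite{Rakshit}. A theory of these states needs the correlation energy of a nonuniform system.

For uniform mixtures, the energy at second order in the boson--fermion scattering length $a$ was found in Ref.~\cite{AGIW}. Viverit and Giorgini~\cite{VG} added its dependence on $k_F\xi_B$, where $k_F$ is the Fermi wave vector and $\xi_B$ the healing length. Approximate nonperturbative treatments have followed~\cite{Shen,Gualerzi,Foster}.

For trapped mixtures, Albus, Illuminati, and Wilkens~\cite{AIW} set up a Kohn--Sham scheme in which the result of Ref.~\cite{AGIW} enters through the local density approximation (LDA). They found that this repulsive term delays the collapse. Later work on droplets~\cite{Rakshit,Lewkowicz} also treats the correlation energy locally, with gradients appearing only in the kinetic energy. Gradient corrections to the exchange--correlation energy have long been known for electrons~\cite{Ma,Sham} and for the dilute Bose gas~\cite{Braaten}. To our knowledge they have not been derived for Bose--Fermi mixtures.

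Here we remove the LDA from the second--order theory. We obtain the nonlocal functional, its complete square--gradient expansion, and the order of the remainder. One of the three gradient coefficients is equivalent to the known effective mass of a Fermi polaron~\cite{Bishop,TC}. The two that involve the fermion gradient are new.

Section~\ref{Theory} derives the functional and states the gradient expansion, which is established in Section~\ref{Gradient}. Section~\ref{KS} gives the Kohn--Sham equations, independent checks, and the size of the corrections. Section~\ref{Stability} treats their effect on the stability of the mixture.

\section{Theory}
\label{Theory}

We use the model of Ref.~\cite{AIW}: $N_B$ bosons and $N_F$ spin--polarized fermions at zero temperature in traps $V_B$ and $V_F$. The contact couplings are $g_{BB}=4\pi\hbar^2a_{BB}/m_B$ and $g=2\pi\hbar^2a/m_R$, with $m_R$ the reduced mass. In the derivations we set $\hbar=2m_F=1$ and write
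\begin{equation}
\rho=\frac{m_F}{m_B},\qquad
\delta=\frac{m_B-m_F}{m_B+m_F}=\frac{1-\rho}{1+\rho},\qquad
g=4\pi a(1+\rho).
\end{equation}
The exchange--correlation energy is what remains of the energy functional once the noninteracting kinetic energies, the trap energies, and the mean--field energies are removed. We denote by $E_\xc[n_B,n_F]$ its term of order $a^2$ at fixed densities.

Following G\"orling and Levy~\cite{GL}, we expand in the coupling while holding the densities fixed. At $a=0$ the state is a product of a boson ground state of density $n_B$ and a Kohn--Sham determinant of density $n_F$, which we assume to be nondegenerate. Let $\Delta\hat n=\hat n-n$, and let $g_0$ be the bare coupling. Up to terms whose expectation vanishes at fixed densities, the interaction is
\begin{equation}
g_0\int d\br\, n_Bn_F+g_0\int d\br\,\Delta\hat n_B\,\Delta\hat n_F .
\end{equation}
The second operator excites both species at once. It therefore changes neither density at first order, and ordinary second--order perturbation theory applies.

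We write the energy denominators as integrals over an imaginary time $\tau$. The two--body Born series gives $g_0=g+g^2\int d\tau\,[4\pi(1+\rho)\tau]^{-3/2}$, with the same short--time cutoff. Removing the cutoff, we find
\begin{equation}
E_\xc=-g^2\int_0^\infty d\tau\left\{\int d\br\,d\br'\,C_B(\br,\br',\tau)\,C_F(\br,\br',\tau)
-\frac{\int d\br\,n_Bn_F}{[4\pi(1+\rho)\tau]^{3/2}}\right\},
\label{exact}
\end{equation}
where $C_{B}$ and $C_F$ are the correlators $\langle\Delta\hat n(\br,\tau)\Delta\hat n(\br',0)\rangle$ of the decoupled species.

Let $h_F$ be the fermion Kohn--Sham Hamiltonian measured from the Fermi level. Then
\begin{equation}
C_F=G_pG_h,\qquad
G_p=\langle\br|\theta(h_F)e^{-\tau h_F}|\br'\rangle,\qquad
G_h=\langle\br|\theta(-h_F)e^{\tau h_F}|\br'\rangle .
\end{equation}
With $C_B$ in Bogoliubov approximation, Eq.~(\ref{exact}) is the nonlocal extension of the energy of Ref.~\cite{VG}. From now on we keep the leading order in $a_{BB}$. This is the regime $k_F\xi_B\gg1$ of Ref.~\cite{AIW}, and in it
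\begin{equation}
C_B=\sqrt{n_B(\br)n_B(\br')}\,\langle\br|e^{-\tau h_B}|\br'\rangle-\frac{n_B(\br)n_B(\br')}{N_B},
\qquad
h_B=-\rho\nabla^2+\rho\frac{\nabla^2\sqrt{n_B}}{\sqrt{n_B}} .
\label{CB}
\end{equation}

Equation~(\ref{exact}) is finite for smooth densities. At small $\tau$, $G_h$ is smooth and $G_p$ is a heat kernel minus a smooth function. The product of the boson and fermion heat kernels is, to leading order, $[4\pi(1+\rho)\tau]^{-3/2}$ times a normalized Gaussian of variance $O(\tau)$. The braces in Eq.~(\ref{exact}) are thus $O(\tau^{-1/2})$.

Our main result is the gradient expansion of this functional. With $k_F=(6\pi^2n_F)^{1/3}$ and $\gamma=\hbar^2a^2/(3\pi^2m_R)$, it reads
\begin{equation}
E_\xc\simeq\gamma\int d\br\;n_Bk_F^2\left[f\,k_F^2+f_{BB}|\nabla\ln n_B|^2
+f_{BF}\,\nabla\ln n_B\cdot\nabla\ln n_F+f_{FF}|\nabla\ln n_F|^2\right].
\label{main}
\end{equation}
The first term is the LDA energy $E_\lda$ of Refs.~\cite{AGIW,AIW}, with
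\begin{equation}
f=\frac{3(1-\delta)}{4\delta}\left[(1+\delta)^2A-1\right],\qquad A=\frac{\artanh\delta}{\delta}.
\end{equation}
The gradient coefficients are
\begin{align}
f_{BB}&=-\frac{1-\delta}{8\delta}\left[1-(1-\delta)^2A\right],\label{fBB}\\
f_{BF}&=\frac29 f_{BB}-\frac{(1-\delta)A}{6}-\frac{\pi^2/8+\chi_2(\delta)}{3(1+\delta)},\label{fBF}\\
f_{FF}&=\frac{f}{54},\label{fFF}
\end{align}
where $\chi_2(\delta)=\sum_{j\ge0}\delta^{2j+1}/(2j+1)^2$. For equal masses they are $-1/4$, $-2/9-\pi^2/24$, and $1/36$.

Up to integration by parts, there are only three scalars with two gradients. As in the electron gas~\cite{HK}, their coefficients are fixed by the static kernels of the uniform system, that is, by the energy of a weak modulation of wave vector $\bQ$. The precise meaning of Eq.~(\ref{main}) is the following. For every finite mass ratio, its kernels agree with those of Eq.~(\ref{exact}) up to a remainder
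\begin{equation}
{\cal R}=O\!\left(Q^4\ln(k_F/Q)\right),\qquad Q\to0,
\end{equation}
and the logarithm does occur.

\section{Gradient expansion}
\label{Gradient}

We modulate a uniform mixture of volume ${\cal V}$ by taking
\begin{equation}
\sqrt{n_B}=\sqrt{\bar n}\,(1+\beta\cos\bQ\cdot\br),\qquad
h_F=-\nabla^2-\mu-\eta\cos\bQ\cdot\br ,
\end{equation}
with $Q^2<4\mu$, and work to second order in $\beta$ and $\eta$. Second--order terms that oscillate with wave vector $2\bQ$ integrate to zero and will be omitted. The last term of $C_B$ is not extensive and drops out. We use the notation
\begin{gather}
\bR=\tfrac12(\br+\br'),\qquad {\bf s}=\br-\br',\qquad x=\bQ\cdot{\bf s},\qquad y=\rho\tau Q^2,\nonumber\\
Q_\alpha^2=\alpha(1-\alpha)Q^2,\qquad c_\alpha=\cos[(\alpha-\tfrac12)x],\qquad
K_\kappa=(4\pi\kappa\tau)^{-3/2}e^{-s^2/4\kappa\tau}.
\end{gather}
All integrals over $\alpha$ and $\alpha'$ run from $0$ to $1$.

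The heat kernel in a potential is an average over Brownian paths from $\br'$ to $\br$. Over a fraction $\alpha$ of the path, the displacement is Gaussian with mean $\alpha{\bf s}$ and variance $2\kappa\tau\alpha(1-\alpha)$ per component. Expanding in the potential gives
\begin{gather}
\langle\br|e^{\tau(\kappa\nabla^2+\eta\cos\bQ\cdot\br)}|\br'\rangle
=K_\kappa\left[1+\eta\tau\,u_1\cos\bQ\cdot\bR+\eta^2\tau^2u_2\right],\label{dyson}\\
u_1=\int d\alpha\,c_\alpha\,e^{-\kappa\tau Q_\alpha^2},\qquad
u_2=\frac12\int d\alpha\,(1-\alpha)\cos(\alpha x)\,e^{-\kappa\tau Q_\alpha^2}.\nonumber
\end{gather}
For the bosons $\kappa=\rho$, and the potential in $h_B$ is $-\rho Q^2(\beta\cos\bQ\cdot\br-\beta^2\cos^2\bQ\cdot\br)$. Hence
\begin{gather}
C_B=\bar nK_\rho\left[1+\beta\,b_1\cos\bQ\cdot\bR+\beta^2b_2\right],\\
b_1=2\cos\frac x2+yu_1,\qquad
b_2=\frac12\cos x+yu_1\cos\frac x2-\frac y2+y^2u_2 .\nonumber
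\end{gather}

For the fermions $\kappa=1$, and the heat kernel carries a factor $e^{\tau\mu}$. Each factor $\tau$ in Eq.~(\ref{dyson}) is then a derivative $\partial_\mu$, and $e^{-\tau Q_\alpha^2}$ is the shift $\mu\to\mu-Q_\alpha^2$. In this form the formula passes, by Laplace transformation, to the resolvent, and hence to $G_p$ and $G_h$. We give these two functions separate chemical potentials $\mu_1$ and $\mu_2$. Their unperturbed values are
\begin{equation}
G_p^0=\int_0^\infty\frac{de}{4\pi^2}\,e^{-\tau e}\,\frac{\sin(s\sqrt{\mu_1+e})}{s},\qquad
G_h^0=\int_0^{\mu_2}\frac{de'}{4\pi^2}\,e^{-\tau e'}\,\frac{\sin(s\sqrt{\mu_2-e'})}{s}.
\label{G0}
\end{equation}
Let $\partial_i=\partial/\partial\mu_i$, and let $D_i^\alpha$ shift $\mu_i$ by $-Q_\alpha^2$. We define
\begin{equation}
\langle X\rangle=-\int_0^\infty d\tau\int d{\bf s}\;K_\rho\,X\,G_p^0G_h^0\Big|_{\mu_1=\mu_2=\mu},
\end{equation}
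where the $\tau^{-3/2}$ singularity is subtracted as in Eq.~(\ref{exact}). The energy of the modulation is then, without any expansion in $Q$,
\begin{equation}
\frac{E_\xc}{g^2\bar n{\cal V}}=\langle1\rangle+\beta^2\langle b_2\rangle+\beta\eta\,{\cal M}+\eta^2{\cal F},
\label{quad}
\end{equation}
with
\begin{align}
{\cal M}&=\frac12\int d\alpha\,\big\langle b_1c_\alpha(\partial_1D_1^\alpha+\partial_2D_2^\alpha)\big\rangle,\\
{\cal F}&=\frac12\int d\alpha\,(1-\alpha)\big\langle\cos(\alpha x)(\partial_1^2D_1^\alpha+\partial_2^2D_2^\alpha)\big\rangle
+\frac12\int d\alpha\,d\alpha'\,\big\langle\cos[(\alpha-\alpha')x]\,\partial_1\partial_2D_1^\alpha D_2^{\alpha'}\big\rangle .
\label{F}
\end{align}
In the last term the symmetry $\alpha'\to1-\alpha'$ was used to combine $c_\alpha c_{\alpha'}$.

We now estimate the errors made in expanding these averages, measuring lengths in units of $\mu^{-1/2}$. For $\tau\le1$ the subtracted integrands are even and smooth in $Q$, with derivatives that are $O(\tau^{-1/2})$. This range leaves a remainder $O(Q^4)$. For $\tau\ge1$, and $\mu_i$ near $\mu$, Eq.~(\ref{G0}) gives
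\begin{equation}
|\partial_i^{\,j}G^0_{p,h}|\le C_j\,(1+s)^{j-1}/\tau .
\label{bound}
\end{equation}
This follows by differentiating under the integral. The only exception is the range $e'>1/2$ of $G_h^0$, where one first changes variable to $\sqrt{\mu_2-e'}$; that range is exponentially small in $\tau$.

Put $z=x^2+y$. By Eq.~(\ref{bound}), a term with $j$ derivatives whose other factors are bounded by $z^l$ contributes at most $CQ^{2l}\tau^{l+j/2-3}$ to the $\tau$ integrand. Therefore each of the following is of order ${\cal R}$:
\begin{itemize}
\item[(a)] a term with $j=0$ and a factor bounded by $\min(z,z^2)$;
\item[(b)] a term with $j=2$ and a factor bounded by $Q^2\min(z^{1/2},z)$;
\item[(c)] the error in replacing the shifts in ${\cal M}$ and ${\cal F}$ by their first--order expansions.
\end{itemize}
For (a) and (b), split the integral at $\tau=Q^{-2}$. For (c), Taylor's theorem bounds the integrand by $CQ^4\tau^{-3/2}$ in ${\cal M}$, and by $C\min(Q^2\tau^{-3/2},Q^4\tau^{-1})$ in ${\cal F}$.

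The remaining derivatives are handled by scaling. An average with $j$ derivatives is $\mu^{2-j}$ times a function of $Q^2/\mu$. On such an average,
\begin{equation}
\mu(\partial_1+\partial_2)=\mu\,\partial_\mu=2-j-\tfrac12Q\,\partial_Q .
\label{scale}
\end{equation}
Scaling also allows us to define four constants that depend only on $\rho$:
\begin{equation}
\langle1\rangle=I\mu^2,\qquad\langle\tau\rangle=T\mu,\qquad\langle s^2\rangle=S\mu,\qquad\langle\partial_1\partial_2\rangle=J .
\end{equation}
The first is the known uniform energy~\cite{AGIW}: $I=f/{\cal N}$, where ${\cal N}=g^2/\gamma=48\pi^4/(1+\delta)$.

For the boson term, $b_2=\frac12-\frac14x^2+\frac12y+O(z^2)$ and $|b_2|\le C(1+y)$. Case (a) gives
\begin{equation}
\langle b_2\rangle=\tfrac12I\mu^2+Q^2\mu\left(\frac{\rho T}2-\frac S{12}\right)+{\cal R}.
\label{resB}
\end{equation}

Without the shifts, ${\cal M}$ is $\frac12\partial_\mu\langle b_1\int d\alpha\,c_\alpha\rangle$, and $b_1\int d\alpha\,c_\alpha=2+y-\frac13x^2+O(z^2)$. This function is bounded, and its derivative $Q\partial_Q$ is $O(1+|x|)$. After use of Eq.~(\ref{scale}), case (a) applies. In the term linear in the shifts, case (b) lets us set $b_1c_\alpha=2$, which leaves $-\frac16Q^2\langle\partial_1^2+\partial_2^2\rangle$. Since $\langle\partial_1^2+\partial_2^2\rangle=2I-2J$,
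\begin{equation}
{\cal M}=2I\mu+Q^2\left(\frac{\rho T}{2}-\frac S{18}-\frac{I-J}{3}\right)+{\cal R}.
\label{resM}
\end{equation}

Without the shifts, ${\cal F}$ is $\frac12\int d\alpha\,(1-\alpha)\,\partial_\mu^2\langle\cos\alpha x\rangle$. By Eq.~(\ref{scale}) and case (a),
\begin{equation}
\partial_\mu^2\langle\cos x\rangle=\frac1{4\mu^2}\left\langle8\cos x+5x\sin x-x^2\cos x\right\rangle=2I+{\cal R},
\end{equation}
because the function in brackets is $8+O(x^4)$. The terms linear in the shifts contain $\partial_1^3+\partial_2^3$ and, after symmetrizing in $\alpha$ and $\alpha'$, $\partial_1\partial_2(\partial_1+\partial_2)$. Both are divisible by $\partial_1+\partial_2$. Equation~(\ref{scale}) with $j=2$ then turns $\cos x$ into $x\sin x/2\mu$, so these terms fall under case (b). Thus
\begin{equation}
{\cal F}=\tfrac12I+{\cal R}.
\label{resF}
\end{equation}

To obtain a functional of the densities we must subtract the LDA energy evaluated on the true fermion density. Applying Eq.~(\ref{dyson}) to $G_h$ at $s=\tau=0$ gives
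\begin{equation}
6\pi^2n_F=\mu^{3/2}+\frac32\eta\cos\bQ\cdot\br\int d\alpha\,(\mu-Q_\alpha^2)^{1/2}
+\frac3{16}\eta^2\int d\alpha\,(\mu-Q_\alpha^2)^{-1/2},
\end{equation}
and therefore
\begin{equation}
k_F^4=\mu^2+\eta\left(2\mu-\frac{Q^2}6\right)\cos\bQ\cdot\br+\eta^2\left(\frac12-\frac{Q^2}{48\mu}\right)+O(Q^4).
\end{equation}
Subtracting $E_\lda=g^2I\int d\br\,n_Bk_F^4$ from Eq.~(\ref{quad}), we find
\begin{equation}
\frac{E_\xc-E_\lda}{g^2\bar n{\cal V}}=Q^2\left[\left(\frac{\rho T}2-\frac S{12}\right)\mu\beta^2
+\left(\frac{\rho T}2-\frac S{18}-\frac I6+\frac J3\right)\beta\eta+\frac{I}{48\mu}\eta^2\right]+{\cal R}.
\label{diff}
\end{equation}
The modulations of $\ln n_B$ and $\ln n_F$ have amplitudes $2\beta$ and $3\eta/2\mu$ at small $Q$. Comparison with Eq.~(\ref{main}) yields
\begin{equation}
f_{BB}={\cal N}\left(\frac{\rho T}4-\frac S{24}\right),\qquad
f_{BF}=\frac{2{\cal N}}3\left(\frac{\rho T}2-\frac S{18}-\frac I6+\frac J3\right),\qquad
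f_{FF}=\frac f{54}.
\label{coef}
\end{equation}

It remains to compute $T$, $S$, and $J$. We write $\int_{pk}$ for the integral over a particle momentum $p>k_F$ and a hole momentum $k<k_F$, with measure $d{\bf p}\,d{\bf k}/(2\pi)^6$. The energy denominator is $D=p^2-k^2+\rho q^2$, with $\bq={\bf p}-{\bf k}$. Its extreme values over angles factorize:
\begin{equation}
D_\pm=p^2-k^2+\rho(p\pm k)^2=(1+\rho)\,p^2(1\pm t)(1\mp\delta t),\qquad t=k/p .
\end{equation}
For any function $h(t)$, integration over $p$ at fixed $t$ gives
\begin{equation}
\int dp\,dk\,h=\frac\mu2\int_0^1dt\,\frac{1-t^2}{t^2}\,h,\qquad
\int dp\,dk\,\frac{h}{p^2}=\int_0^1dt\,h\ln\frac1t .
\label{tint}
\end{equation}

We have $\langle\tau\rangle=-\int_{pk}D^{-2}$, and the angular average of $D^{-2}$ is $1/(D_+D_-)$. The Fourier transform of $s^2K_\rho$ is $(6\rho\tau-4\rho^2q^2\tau^2)e^{-\rho\tau q^2}$. These facts give
\begin{equation}
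T=-\frac{(1+\delta)^2A}{32\pi^4},\qquad S=6\rho T+4\rho^2\partial_\rho T .
\label{TS}
\end{equation}

For $J$ we insert Eq.~(\ref{G0}) and integrate over $\tau$ and ${\bf s}$ at fixed $e$ and $e'$. The integrand becomes $-L/(64\pi^4\rho)$, where
\begin{equation}
L=\ln\frac{e+e'+\rho(p+k)^2}{e+e'+\rho(p-k)^2},\qquad p^2=\mu_1+e,\qquad k^2=\mu_2-e' .
\end{equation}
Since $L$ vanishes at $k=0$, the derivatives produce no boundary term, and $de\,de'\,\partial_1\partial_2=dp\,dk\,\partial^2/\partial p\,\partial k$ at fixed $e+e'$. At $\mu_1=\mu_2$,
\begin{equation}
\frac{\partial^2L}{\partial p\,\partial k}=\sum_\pm\left[\frac{2\rho}{D_\pm}-\frac{4\rho^2(p\pm k)^2}{D_\pm^2}\right]
=\frac1{p^2}\left[\frac{2\rho}{1-t^2}+\frac{2\rho\delta}{1-\delta^2t^2}-\sum_\pm\frac{(1-\delta)^2}{(1\mp\delta t)^2}\right].
\end{equation}
The second of Eqs.~(\ref{tint}) then gives
\begin{equation}
J=-\frac1{32\pi^4}\left[\frac{\pi^2}8+\chi_2(\delta)-(1-\delta^2)A\right].
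\label{J}
\end{equation}

From Eqs.~(\ref{coef}) and (\ref{TS}), $f_{BB}=-{\cal N}\rho^2\partial_\rho T/6$. With $\rho\,\partial_\rho=-\frac12(1-\delta^2)\partial_\delta$ this is Eq.~(\ref{fBB}). Equation~(\ref{fBF}) follows from Eqs.~(\ref{coef}), (\ref{TS}), and (\ref{J}), together with the identity $f=3(1-\delta)A+6f_{BB}$. Because $D$ grows with $\rho$, we have $\partial_\rho T>0$. Hence $f_{BB}$ and $f_{BF}$ are negative for every mass ratio.

Finally, the remainder cannot be improved. The fourth--order part of $b_2$ is $x^4/48-x^2y/6+y^2/12$. For $\mu^{-1}\ll\tau\ll Q^{-2}$ we have $G_p^0G_h^0\simeq\sin^2(k_Fs)/(16\pi^4s^2\tau^2)$, and $\sin^2$ averages to $1/2$. The weight $K_\rho/s^2$ has total mass $1/(2\rho\tau)$, and under it $x^2$ and $x^4$ average to $2y/3$ and $12y^2/5$. The fourth--order part therefore averages to $y^2/45$, and the remainder in Eq.~(\ref{resB}) is
\begin{equation}
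-\frac{\rho\,Q^4}{1440\pi^4}\ln\frac{k_F}{Q}+O(Q^4).
\end{equation}
No functional with four gradients reproduces this term.

\section{Kohn--Sham equations beyond LDA}
\label{KS}

We restore $\hbar$ and $m_F$, and vary Eq.~(\ref{main}) with $n_B=N_B\phi^2$ and $n_F=\sum_i|\psi_i|^2$. The Kohn--Sham equations become
\begin{gather}
\left[-\nabla\cdot\left(\frac{\hbar^2}{2m_B}+4\gamma f_{BB}k_F^2\right)\nabla+V_B+g_{BB}n_B+gn_F+w_B\right]\phi=\mu_B\phi,\label{KSB}\\
\left[-\frac{\hbar^2\nabla^2}{2m_F}+V_F+gn_B+w_F\right]\psi_i=\epsilon_i\psi_i,
\end{gather}
with the potentials
\begin{align}
w_B&=\gamma\left[fk_F^4-\frac32f_{BF}\nabla^2k_F^2+\frac f6|\nabla k_F|^2\right],\label{wB}\\
w_F&=2\pi^2\gamma\left[4fn_Bk_F+\frac{2f_{BB}|\nabla n_B|^2}{k_Fn_B}-\frac{3f_{BF}\nabla^2n_B}{k_F}-\frac{f\,\nabla\cdot(n_B\nabla k_F)}{3k_F^2}\right].
\end{align}
The first term of each potential is that of Ref.~\cite{AIW}. The others are smaller by $(k_F{\cal L})^{-2}$, where ${\cal L}$ is the length over which the densities vary. The accuracy of the LDA at this order is thus set by $k_F{\cal L}$, and not by ${\cal L}/a$. Where $k_F{\cal L}$ is not large, Eq.~(\ref{exact}) must be used. Table~\ref{tab} lists the coefficients for three mixtures of experimental interest.

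\begin{table}[ht]
\caption{Values of the coefficients in Eqs.~(\ref{main}) and (\ref{ineq}), with mass ratios taken from the mass numbers.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Fermion--boson & $\delta$ & $f$ & $f_{BB}$ & $f_{BF}$ & $f_{FF}$ & $\bar f$\\
\hline
$^6$Li--$^7$Li & 0.077 & 1.459 & $-0.219$ & $-0.609$ & 0.027 & 0.612\\
$^{40}$K--$^{87}$Rb & 0.370 & 1.239 & $-0.124$ & $-0.529$ & 0.023 & 0.295\\
$^6$Li--$^{133}$Cs & 0.914 & 0.369 & $-0.012$ & $-0.425$ & 0.007 & 0.023
\end{tabular}
\end{ruledtabular}
\end{table}

Each of the three coefficients can be tested against an independent result. For $f_{BB}$, Eq.~(\ref{KSB}) contains an effective mass $m^*$. At equal masses it gives $m_B/m^*=1-4(k_Fa)^2/3\pi^2$, which is the known polaron mass~\cite{Bishop,TC}.

The mixed coefficient is tested by infinitely heavy bosons. As $\delta\to1$, $f$, $f_{BB}$, and $f_{FF}$ vanish, while $f_{BF}\to-\pi^2/24$. Equation~(\ref{wB}) then predicts the second--order energy $-a^2\nabla^2V_F/24$ for one fixed scatterer. In a spherical trap of frequency $\omega$ and oscillator length $\ell$ this is $-\hbar\omega a^2/8\ell^2$.

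A scatterer at the trap center is exactly solvable~\cite{Busch}. The $s$ levels are $\hbar\omega(2\nu+3/2)$, where $2a\,{\cal G}(\nu)=\ell$ and ${\cal G}=\Gamma(-\nu)/\Gamma(-\nu-1/2)$. The second--order shift of a level is $4\hbar\omega a^2/\ell^2$ times the residue of ${\cal G}^2$ at the corresponding integer. With $\zeta=\nu+3/4$, the reflection and Stirling formulas give
\begin{equation}
{\cal G}^2=\left[\zeta+\frac1{32\zeta}+O(\zeta^{-3})\right]\left(\frac1{\sin^2\pi\nu}-1\right)
\end{equation}
in the right half plane, and ${\cal G}^2\simeq-\zeta-1/(32\zeta)$ elsewhere. We enclose $N$ filled $s$ levels by a contour that crosses the real axis vertically at $\nu=N-1/2$. The smooth part of ${\cal G}^2$ contributes $-1/32$, and the part with $\sin^{-2}\pi\nu$ contributes $(N+1/4)/\pi^2+O(1/N)$. Hence
\begin{equation}
E^{(2)}=\hbar\omega\,\frac{a^2}{\ell^2}\left[-\frac18+\frac{4N+1}{\pi^2}+O(1/N)\right].
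\end{equation}
The smooth part is exactly our prediction. The other part is a shell effect due to the discrete levels, and in this example it is the larger one. Such effects are contained in Eq.~(\ref{exact}) but lie outside any gradient expansion.

For $f_{FF}$, we replace $K_\rho$ by an instantaneous Yukawa potential of long range $1/\kappa$. The calculation then becomes that of the exchange energy of electrons. The $Q^2$ coefficient of Eq.~(\ref{F}) is in general
\begin{equation}
-\frac1{144}\partial_\mu^2\langle s^2\rangle-\frac1{24}\partial_\mu\left[\partial_\mu^2\langle1\rangle-\langle\partial_1\partial_2\rangle\right].
\end{equation}
The $s^{-2}$ tail of the density matrix now gives $\langle s^2\rangle\simeq I\mu\ln(\mu/\kappa^2)$ and $\langle\partial_1\partial_2\rangle\simeq\frac14I\ln(\mu/\kappa^2)$. This adds $I/288\mu$ to the coefficient $I/48\mu$ in Eq.~(\ref{diff}). The resulting enhancement factor is $1+\frac7{81}|\nabla\ln n_F|^2/4k_F^2$, which is Sham's result~\cite{Sham}.

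When the fermion density is uniform, the error of the LDA can also be bounded for a condensate of any shape and size. Let $E_{\rm SI}\ge0$ be the contribution of the last term of Eq.~(\ref{CB}). It removes the interaction of each boson with itself through the fermions, and it is of relative order $(k_F{\cal L})^{-3}$. In the units of Section~\ref{Gradient}, the first term of Eq.~(\ref{CB}) replaces $1/D$ by the average of $1/(p^2-k^2+\epsilon)$, where $\epsilon\ge0$ follows the spectral distribution of $h_B$ in the state $e^{i\bq\cdot\br}\phi$. Since
\begin{equation}
h_B\,e^{i\bq\cdot\br}\phi=e^{i\bq\cdot\br}(\rho q^2-2i\rho\,\bq\cdot\nabla)\phi ,
\end{equation}
this distribution has mean $\rho q^2$ and variance $4\rho^2\int d\br\,|\bq\cdot\nabla\phi|^2$. Expanding about the mean, and denoting the average by a bar, we obtain the identity
\begin{equation}
E_\lda+E_{\rm SI}-E_\xc=g^2N_B\int_{pk}\overline{\frac{(\epsilon-\rho q^2)^2}{D^2\,(p^2-k^2+\epsilon)}} .
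\end{equation}
The right side is nonnegative, and it increases if $\epsilon$ is dropped from the denominator. The integral that remains is $-\partial_\rho$ of $\int_{pk}[(p^2-k^2)D]^{-1}=\mu(\pi^2/8-\chi_2)/(16\pi^4\rho)$, evaluated with Eq.~(\ref{tint}). Therefore
\begin{equation}
0\le E_\lda+E_{\rm SI}-E_\xc\le\gamma\bar f\,k_F^2\int d\br\,\frac{|\nabla n_B|^2}{n_B},\qquad
\bar f=\frac{\pi^2/8-\chi_2(\delta)}{1+\delta}-\frac{(1-\delta)A}2 .
\label{ineq}
\end{equation}
For the mixtures in Table~\ref{tab}, this bound is less than three times the asymptotic value, in which $|f_{BB}|$ replaces $\bar f$.

To gauge the size of the corrections when both densities vary, take them to be Gaussians of equal width. Equation~(\ref{main}) gives
\begin{equation}
\frac{E_\xc-E_\lda}{E_\lda}\simeq\frac{6\,(7/3)^{3/2}}{(5/3)^{5/2}}\;\frac{f_{BB}+f_{BF}+f_{FF}}{f\,(6\sqrt\pi N_F)^{2/3}} .
\end{equation}
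This is $-0.63N_F^{-2/3}$ for $^{40}$K--$^{87}$Rb and $-1.43N_F^{-2/3}$ for $^6$Li--$^{133}$Cs. At $N_F=10^4$ it is well below one percent, which supports the LDA for large smooth clouds. At $N_F=10^2$, a size considered for droplets~\cite{Rakshit}, it is about $-3\%$ and $-7\%$, respectively.

\section{Stability and Collapse}
\label{Stability}

Density modulations of amplitudes $\Delta n_B$ and $\Delta n_F$ change the energy of a uniform mixture by $({\cal V}/4)\sum_{ij}M_{ij}\Delta n_i\Delta n_j$. We add the kinetic and mean--field terms to Eq.~(\ref{main}) and put $\varepsilon=k_Fa/\pi$. To order $Q^2$,
\begin{align}
M_{BB}&=g_{BB}+\frac{\hbar^2Q^2}{4m_Bn_B}\left[1+\frac{16f_{BB}}{3(1-\delta)}\,\varepsilon^2\right],\\
M_{BF}&=g\left[1+\varepsilon\left(\frac43f+f_{BF}\frac{Q^2}{k_F^2}\right)\right],\\
M_{FF}&=\left[\frac{\hbar^2k_F^2}{3m_Fn_F}+\frac49\,g\varepsilon f\,\frac{n_B}{n_F}\right]\left(1+\frac{Q^2}{12k_F^2}\right).
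\end{align}
The mixture is unstable at wave vector $Q$ if $M_{BF}^2>M_{BB}M_{FF}$.

For $a<0$, the term $\frac43\varepsilon f$ weakens the attraction, and this is the source of the stabilization found in Ref.~\cite{AIW}. We see that it decreases with the wave vector. It is multiplied by $1-0.32\,Q^2/k_F^2$ for $^{40}$K--$^{87}$Rb and by $1-0.86\,Q^2/k_F^2$ for $^6$Li--$^{133}$Cs.

At the threshold of the long--wavelength instability, the soft mode has $\Delta n_F/n_F=\lambda\,\Delta n_B/n_B$. To leading order $\lambda=-3gn_B/2\epsilon_F$, with $\epsilon_F$ the Fermi energy. Exchange--correlation adds to the stiffness of this mode a positive multiple of
\begin{equation}
P(\lambda)=f_{BB}+f_{BF}\lambda+f_{FF}\lambda^2 .
\end{equation}
Attraction gives $\lambda>0$. For all three mixtures in Table~\ref{tab}, $P$ is negative for $0<\lambda<22$, which includes the whole weak--coupling range. The gradient terms therefore widen the band of unstable wave vectors just beyond threshold, and the LDA overestimates the stability against collapse at finite wavelength.

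Repulsion gives $\lambda<0$, and $P$ turns positive once $\lambda$ falls below its negative root, which is $-0.23$ for the $^{40}$K--$^{87}$Rb mass ratio. The gradient terms then raise the cost of demixing. The polaron mass alone, which corresponds to keeping only $f_{BB}$, would give the opposite sign there.

In summary, we have replaced the local exchange--correlation energy of Bose--Fermi mixtures by the nonlocal functional of the same order, and we have found its square--gradient terms for every mass ratio. The remainder has been estimated for weak modulations of both species, and the error of the LDA has been bounded for arbitrary condensates in a uniform Fermi sea. The results hold at second order in $a$, and the closed forms hold at leading order in $a_{BB}$. We have not recomputed the critical atom numbers in a trap, which requires a numerical solution of the equations of Section~\ref{KS} and, at large $k_F|a|$, terms of higher order.

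\end{document}
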